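# Exact condensate of paths of length 2 and a second phase transition in a growing network with rewiring of the links

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferretti, Mamino and Bianconi introduced a growing simple graph whose links are rewired away from nodes of high negative fitness. They argued that paths of length 2 condense above a rewiring rate $r_c$, bounded the condensed fraction by $(r-r_c)/(r-1)$, and used simulations to show that it is positive. We solve the stochastic model at positive temperature, with no mean-field assumption. For $r>r_c$ the condensed fraction, averaged over logarithmic time, converges almost surely to $\min\{(r-r_c)/(r-1),\,1/r\}$. There is therefore a second transition, at $r+1/r=1+r_c$, where the exponent of the largest degree locks at $1/2$. We also show that two transitions inferred from simulations are absent in the thermodynamic limit: throughout the condensed phase the largest component is extensive and the degeneracy exponent is $1/2$.

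## I. INTRODUCTION

A network condenses when a vanishing fraction of its nodes holds a finite fraction of its links, or of some other subgraph. The standard example among growing networks is the Bianconi–Barabási model [1], which adds a node fitness to preferential attachment [2]. Its Bose–Einstein transition was proved by Borgs et al. [3], and by Dereich and Ortgiese [4] for a wider class of attachment rules. Dereich, Mailler and Mörters [5] showed that, for regularly varying fitness distributions, no single node holds a finite share of the condensate.

In those works the degrees can be followed without knowing which nodes are adjacent. This fails when links are rewired and the graph must stay simple. That constraint acts on degrees above the structural cutoff, which is of the order of the square root of the network size [6]. In equilibrium ensembles it replaces the condensed hub by a densely linked core [7].

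Ferretti, Mamino and Bianconi [8] studied the constraint in a growing network, where links leave nodes of high negative fitness $\xi\ge1$ at a rate controlled by a parameter $r$. From continuum equations they obtained a threshold and an excess fraction of links,

$$r_c=1+\int\frac{\rho(d\xi)}{\xi-1},\qquad \omega=\frac{r-r_c}{r-1},\tag{1}$$

where $\rho$ is the fitness distribution. Their order parameter $p_2$ is the largest number of paths of length 2 starting from one node, divided by the total degree. They derived $\omega$ as an upper bound on $p_2$. At positive temperature, the positivity of $p_2$ rested on simulations. Simulations also suggested a sublinear connected component for $r>r_c$, and a degeneracy transition inside the condensed phase. We know of no later determination of $p_2$.

In this paper we prove that, almost surely,

$$\langle p_2\rangle\equiv\lim_{t\to\infty}\frac1{\ln t}\int_1^t p_2(s)\frac{ds}{s}=\begin{cases}0,& r<r_c,\\ \omega,& r_c<r\le r_*,\\ 1/r,& r\ge r_*,\end{cases}\tag{2}$$

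where

$$r_*=\tfrac12\Big(1+r_c+\sqrt{(1+r_c)^2-4}\Big).\tag{3}$$

For $r>r_c$ the largest degree is

$$k_{\max}=t^{\,1-r\langle p_2\rangle/2+o(1)}.\tag{4}$$

The bound of Ref. [8] is thus attained up to $r_*$. Beyond $r_*$, faster rewiring lowers the order parameter.

The reason is that the excess links sit on $t^{1/2+o(1)}$ nodes, born at times $t^{1/2+o(1)}$. A hub cannot receive a rewired link from one of its own neighbours, so it slows down as it becomes adjacent to these nodes. Below $r_*$ it can be adjacent to nearly all of them and still grow faster than $t^{1/2}$. Above $r_*$ it cannot.

Section II defines the model and controls its fluctuations. Section III establishes the Bose–Einstein threshold, and Sec. IV locates the condensate. Section V completes the proof of Eqs. (2) and (4), Sec. VI treats the topological observables, and Sec. VII concludes.

## II. THE MODEL: RATE EQUATIONS AND THEIR FLUCTUATIONS

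The network starts from a finite simple graph with at least $m^2$ links. Nodes arrive as a Poisson process of rate 1. Each draws $m$ distinct neighbours, one after another, with probability proportional to the degree $k_i$.

Node $i$ has negative fitness $\xi_i=e^{\varepsilon_i/T}$, with $0<T<\infty$. The energies $\varepsilon_i\ge0$ are independent, with a density of bounded support that behaves as $g(\varepsilon)\sim g_0\varepsilon^\kappa$ near 0, where $g_0,\kappa>0$. This includes the family $g=(\kappa+1)\varepsilon^\kappa$ of Ref. [8].

Rewiring events occur at Poisson rate $mr$. Each link end on node $i$ is selected with probability $\xi_i/Z$, where $Z=\sum_l\xi_lk_l$. We call the node $u$ at the other end the *pivot*, and write $N_u$ for $u$ together with its neighbours. The selected end moves to a node outside $N_u$, drawn in proportion to degree. If all such nodes are isolated, nothing happens.

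Reference [8] excludes loops and multiple links without fixing a procedure. The rule above is the one that leaves the removal probability unchanged, as it is in their rate equation.

We use the time $\tau=\ln t$. Dots, rates, birth times and ages all refer to $\tau$. "At most times" means outside a set of $\tau$ of vanishing density. The positive constants $c,C$ may change from line to line. The total degree is $2mt[1+O(t^{-1/3})]$, and we drop this correction, which is integrable in $\tau$. We use the following notation:

- $\pi_i=k_i/2mt$ is the *mass* of node $i$, and $\pi(S)$ is the mass of a set $S$.
- $q_i=\pi(N_i)$.
- $w_u=\sum_{i\sim u}\xi_i/Z$ is the probability that $u$ is the pivot. It satisfies $c\pi_u\le w_u\le C\pi_u$.
- $D=r/(2\sum_i\pi_i\xi_i)$, so that each link end on $i$ is selected at rate $D\xi_i$.
- $M(\ell)$ is the mass of the $\lceil e^\ell\rceil$ nodes of highest degree.

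There are $\sum_{j\sim i}(k_j-1)$ paths of length 2 from node $i$. Therefore

$$p_2=\max_i\,(q_i-2\pi_i).\tag{5}$$

### A. Fluctuations

Let $X$ be a jump martingale starting at 0, with jumps at most $1/\lambda$ and predictable variance $\langle X\rangle$. Then $\exp(\pm\lambda X-\lambda^2\langle X\rangle)$ is a supermartingale (cf. Ref. [9]). Hence, with probability at least $1-2e^{-y}$,

$$|X|\le\lambda\langle X\rangle+y/\lambda\quad\text{at all times}.\tag{6}$$

We apply this on each interval $[n,n+1]$ and use the Borel–Cantelli lemma. Three statements follow, almost surely for large $\tau$.

(i) A quantity with jumps $O(1/t)$ follows its drift up to $O(t^{-1/6})$ per unit time. Here $y=t^{2/3}$ and $\lambda=t^{5/6}$. A union bound covers the masses and link fractions of all sets of at most $t^{3/5}$ nodes, and of all classes defined by intervals of birth time and fitness.

(ii) Polynomially many quantities with jumps $O(t^{-c})$ and bounded rate of total variation follow their drifts up to $O(t^{-c/3})$ per unit time. Here $y=\tau^2$ and $\lambda=t^{c/2}$. This covers every $\ln k_i$ while $k_i\ge t^c$, provided the rates per link end are bounded.

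(iii) Let $S$ be any set of nodes. Let $O$ be either a set with $|O|\le|S|$ or the set of all nodes born before some time. At most $|S||O|$ links join $S$ to $O$, and each is destroyed at a bounded rate. The number created is at most $|S||O|$ plus the number destroyed. Apply Eq. (6) to both counts, with $\lambda=1/2$ and $y=|S|\tau^2$. The integrated rate at which rewiring creates such links is then at most $C|S|(|O|+\tau^2)$, simultaneously for all $S$ and $O$. In particular,

$$\int_n^{n+1}\sum_{i\in S}k_i\,w(O\setminus N_i)\,d\tau\le C|S|\,(|O|+\tau^2).\tag{7}$$

A node of degree much larger than $|O|$ is therefore adjacent to nearly all the mass of $O$.

From now on we fix a realization for which (i)–(iii) hold. The remaining arguments are deterministic.

### B. Evolution of the degrees

Mark one link end of each node at its birth. This end leaves at rate at most $r\xi/2$. By (i), the number of non-isolated nodes is at least $[s_0-o(1)]t$, where

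$$s_0=\int\frac{\rho(d\xi)}{1+r\xi/2}>0.\tag{8}$$

The same argument applies within any range of fitness. Call a node *giant* if its degree exceeds $s_0t/2$. A node that is not giant has $1-q_u\ge c$.

Node $i$ receives links from a pivot $u\notin N_i$ at rate $\frac r2k_iw_u/(1-q_u)$. The successive draws of a new node have the same form, with a forbidden set of at most $m-1$ nodes and of mass at most $2/3$. In the absence of giants, the total gain rate is therefore $k_i(B-J_i)$, where $B$ is bounded and independent of $i$, and

$$J_i=\frac r2\sum_{u\in N_i}\frac{w_u}{1-q_u}+j_i,\qquad 0\le j_i\le C\pi_i.\tag{9}$$

The gain rates sum to $m(1+r)t$. Hence $B=(1+r)/2+R$, with $R=\sum_i\pi_iJ_i$. The drift of the degree is

$$\dot k_i=k_i\,[\,1+\phi-D(\xi_i-1)-J_i\,],\qquad \phi=\frac{r-1}2-D+R,\tag{10}$$

and

$$cq_i\le J_i\le Cq_i\le C\,M\big(\ln(k_i+1)\big).\tag{11}$$

Equation (10) is the exact counterpart of the rate equation of Ref. [8]. We set $h(\tau)=\exp(-\int^\tau\phi)$. Only ratios of $h$ over intervals without giants will appear.

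### C. Mass of a cohort

Let $A$ be the set of nodes born in $[\sigma_1,\sigma_2]$, with $\tau/10\le\sigma_1<\sigma_2\le\tau$. Suppose there are no giants during $[\sigma_1,\tau]$. Without the term $J_i$ and without noise, the mass of $A$ would be

$$\Pi(A)=\frac12\int_{\sigma_1}^{\sigma_2}d\sigma\,\frac{h(\sigma)}{h(\tau)}\int\rho(d\xi)\,e^{-(\xi-1)\int_\sigma^\tau D}.\tag{12}$$

Errors accumulate by at most a constant times

$$E=(2+\tau-\sigma_1)\max_{\sigma_1\le s\le s'\le\tau}h(s)/h(s').$$

Divide $A$ into fitness bins of width $\tau^{-2}$ and integrate Eq. (10) in each bin. Using (i) and $J_i\ge0$, we get

$$\pi(A)\le[1+o(1)]\,\Pi(A)+Et^{-c}.\tag{13}$$

The second moment $V=\sum_{i\in A}k_i^2/2mt$ has drift at most $(1+2\phi)V+C$. Statement (ii) applies to $\ln(1+V)$, whose jumps are $O(t^{-1/2})$. Thus $V\le CE^2e^{\tau-\sigma_1}$, and for $y\ge0$,

$$\pi\{i\in A:\ \ln(k_i+1)>\tau-\sigma_1+y\}\le CE^2e^{-y}.\tag{14}$$

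For the other nodes of $A$ we bound $J_i$ by Eq. (11). This gives

$$\pi(A)\ge[1-o(1)]\,e^{-CI}\,\Pi(A)-CE^3e^{-y}-Et^{-c},\qquad I=\int_{\sigma_1}^\tau M_s(s-\sigma_1+y)\,ds,\tag{15}$$

where $M_s$ is $M$ at time $s$. Since the bounds are obtained bin by bin, a continuous weight $f(\xi)\ge0$ may be inserted in them.

## III. BOSE–EINSTEIN PHASE TRANSITION

### A. No node keeps a finite mass

We first show that $\pi_{\max}$ vanishes on average. Giants are allowed in this step.

In a unit interval, let $H$ be the set of nodes whose degree reaches $t^{2/3}$. Only $O(t)$ link ends are present or placed during the interval, so $|H|\le Ct^{1/3}$. Let $B_H$ be $B$ with the pivots in $H$ omitted. Then $\psi=B_H-D-1$ is bounded.

Consider a node $j$ whose mass exceeds a fixed positive number. By (iii), it gains only $o(t)$ links from pivots in $H$. It loses links at rate at least $D(k_j-|H|)$. It is also excluded by at least $k_j-|H|$ pivots outside $H$, each with $w_u\ge1/Z$. Over the interval, $\pi_j$ therefore changes by a bounded factor, and

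$$\Delta\ln\pi_j\le\int(\psi-c\pi_j)\,d\tau+o(1).\tag{16}$$

We compare it with $Y=\sum_{\xi_i\le1+\epsilon}k_i^{1-\epsilon}/2mt$. By the argument for Eq. (8), $c_\epsilon\le Y\le1$ for some $c_\epsilon>0$. A gain raises $k^{1-\epsilon}$ by at least $(1-C\epsilon)k^{-\epsilon}$, and a loss lowers it by at most $k^{-\epsilon}$. Exclusion by pivots outside $H$ and by new nodes lowers the drift of $Y$ by at most

$$C\sum_i\pi_ik_i^{-\epsilon}\min(1,k_it^{-1/3})\le Ct^{-\epsilon/3}.$$

Hence

$$\Delta\ln Y\ge\int\psi\,d\tau-C\epsilon-o(1).\tag{17}$$

Let $X_n=\max\{\ln(\pi_{\max}/Y),\ln\epsilon\}$ at $\tau=n$. If $X_{n+1}>\ln\epsilon$, Eq. (16) applies to the largest node at time $n+1$. Otherwise $\pi_{\max}(n+1)\le\epsilon$ and $X_{n+1}\le X_n$. In both cases

$$X_{n+1}\le X_n-c\,\pi_{\max}(n+1)+C\epsilon,\tag{18}$$

with $c$ and $C$ independent of $\epsilon$. Since $X_n$ is bounded and $\epsilon$ is arbitrary, the time average of $\pi_{\max}$ vanishes.

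Masses grow by at most a bounded factor per unit time, up to $o(1)$. There are consequently arbitrarily long, late intervals on which $\pi_{\max}$ is arbitrarily small.

### B. The threshold

Call a sequence of late times or intervals *quiet* if $\pi_{\max}\to0$ uniformly on them, and on any extension of fixed length into the past. On quiet sequences we adapt the bootstrap that Dereich and Ortgiese [4] devised for the normalization of the fitness model.

Let $d$ be the supremum of the limit points of $2D$ along quiet sequences. On such a sequence, $2D\le d+o(1)$ throughout $[\tau-a,\tau]$ for every fixed $a$. Also $I\to0$ in Eq. (15) for fixed $a$ and $y$. Letting $y\to\infty$ afterwards and using $R\ge0$, we obtain

$$\liminf\sum_{\text{age}\le a}\pi_if(\xi_i)\ge\frac12\int_0^adv\int\rho(d\xi)\,f(\xi)\,e^{-(d\xi-r+1)v/2}.\tag{19}$$

In the exponent, and in the denominators below, $d\xi$ is the product of $d$ and $\xi$. Let $a\to\infty$. The choice $f=1$ gives $d\ge r-1$ and $G(d)\le1$, where

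$$G(d)=\int\frac{\rho(d\xi)}{d\,\xi-r+1}.$$

The choice $f=\xi-1$, together with $\sum_i\pi_i\xi_i=r/2D$, gives $r\ge d+1-(d-r+1)G(d)$. This says that the product of the nonnegative numbers $d-r+1$ and $1-G(d)$ is at most zero. Therefore

$$(d-r+1)\,[1-G(d)]=0.\tag{20}$$

The function $G$ is strictly decreasing, and $G(r-1)=(r_c-1)/(r-1)$ for $r>1$. Hence $d=r-1$ if $r>r_c$. If $r<r_c$, then $d>r-1$ and $G(d)=1$.

### C. Normal phase ($r<r_c$)

Here the lower bound (19) exhausts the total mass. Along quiet sequences it follows that $2D\to d$. By Eq. (14), nearly all the mass lies on nodes of bounded degree, so $R\to0$. Thus $1+\phi\to\theta_0=(1+r-d)/2<1$.

There are therefore constants $a,\eta>0$ such that $\phi\le-c$ at every late time preceded by an interval of length $a$ with $\pi_{\max}\le\eta$. Start from such an interval with $\pi_{\max}\le\eta/2$. Every mass then has negative drift and summable noise, so $\pi_{\max}$ never reaches $\eta$ and tends to zero.

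By (ii), the $j$th node to arrive has degree at most $t^{o(1)}(t/j)^{\theta_0}$. Summing over the $k_{\max}+1$ largest degrees, as was done in Ref. [8] at $T=0$, gives

$$p_2\le t^{-(1-\theta_0)^2+o(1)}\to0.\tag{21}$$

### D. Condensed phase ($r>r_c$)

We assume $r>r_c$ from here on and set $D_*=(r-1)/2$. On quiet intervals $D\le D_*+o(1)$. With Eq. (19), this gives

$$\phi\ge-o(1),\qquad \pi(\text{age}>a)\le\omega+Ca^{-\kappa}+o(1).\tag{22}$$

The cohort born in $[\tau-a,\tau-a+1]$ has mass at most 1. Equation (15) then gives $h(\tau-a)/h(\tau)\le Ca^{1+\kappa}$. Both terms of $\phi=(D_*-D)+R$ are asymptotically nonnegative, so for each fixed $a\ge2$,

$$\int_{\tau-a}^\tau\big(|D-D_*|+R\big)\,ds\le C\ln a+o(1).\tag{23}$$

Thus $|D-D_*|$, $R$ and $|\phi|$ have vanishing averages on long quiet intervals. In particular $E=e^{o(\tau-\sigma_1)}$. For fixed $a$, Eq. (13) shows that the mass older than $a$ is at least $\omega-o(1)$ at most times. For large age $v=\tau-\sigma$, the kernel in Eq. (12) is

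$$\frac12\int\rho(d\xi)\,e^{-(\xi-1)\int_\sigma^\tau D}=[c_0+o(1)]\,v^{-1-\kappa},\qquad c_0>0.\tag{24}$$

Next we show that $h$ is asymptotically nonincreasing on quiet intervals:

$$h(\tau')\le[1+o(1)]\,h(\tau)\qquad(\tau\le\tau'\le8\tau).\tag{25}$$

We may assume that $\tau'$ maximizes $h$ on $[\tau,\tau']$. By Eq. (22) we may also assume that $\tau'-\tau\to\infty$. Choose $a$ so that the mass older than $a$ at time $\tau$ is at most $\omega+\epsilon$, and take $a'\gg a$.

By Eq. (23), there is a time $\tau''$, a bounded distance before $\tau'$, at which the mass older than $a'$ is at least $\omega-\epsilon$. Split this mass according to birth before or after $\tau-a$. For the first part, $h\pi$ has nonpositive drift. The second part is bounded by Eq. (13). Hence

$$[\omega-\epsilon-o(1)]\,h(\tau'')\le(\omega+\epsilon)\,h(\tau)+Ce^{Ca}a'^{-\kappa}\,h(\tau').$$

Since $h(\tau')\le[1+o(1)]h(\tau'')$, Eq. (25) follows on taking $a'$ large and $\epsilon$ small.

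Finally, suppose that $\ln h$ changes by $O(\ln L)$ over a quiet interval whose length is of order $L\to\infty$. By Eq. (25) and Markov's inequality, $h(\tau-L/\ln^2L)\le2h(\tau)$ at most times of the interval. Dominated convergence in Eq. (12), with Eqs. (13), (22) and (23), then gives

$$\pi(\text{age}>L/\ln^2L)=\omega+o(1)\quad\text{at most times of the interval}.\tag{26}$$

## IV. CONDENSATION OF PATHS OF LENGTH 2

### A. The largest nodes lose their mass

We prove that for every $\gamma>2$, at all large times,

$$M(\tau/\gamma)=O(\tau^{-2}).\tag{27}$$

The tool is the following consequence of Eqs. (7) and (10):

$$\frac{d}{d\tau}[h\,\pi(S)]\le-c\,\pi(O)\,h\,\pi(S)+h\,\mathcal E.\tag{28}$$

The error $\mathcal E$ includes the noise, and contributes $O\big(|S|(|O|+\tau^2)/t+t^{-c}\big)$ per unit time. So a small set $S$ decays whenever sufficiently old nodes carry mass.

We may take $\gamma<3$. Let $\tau_0$ run through the starting points of the long intervals found in Sec. III A. Put $\ell(\tau)=(\tau-\tau_0)/\gamma$, and let $\tau_1$ be the first time at which $M(\ell)\le\ell^{-2}$ fails. If $\tau_1=\infty$ for some $\tau_0$, then Eq. (27) holds for every larger $\gamma$, which is enough.

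Suppose instead that $\tau_1$ is always finite. Then $L=\ell(\tau_1)\to\infty$. Label times by $s$, where $\tau=\tau_1+sL$. The window $s\in[-3/2,0]$ has $\ell\ge L/4$, so it is quiet. We reach a contradiction in four steps.

*First, $\ln h$ changes by $O(\ln L)$ over the window.* Follow a cohort born in a unit interval for a time $L/8$, and take $y=L/10$ in Eq. (15). Then $I=O(1/L)$. The cohort has mass at most 1, so $h$ falls by at most a factor $CL^{1+\kappa}$ during this time.

*Second, a slightly larger group of top nodes has small integrated mass.* Put $\eta_0=(\gamma-2)/4$ and $M'=M((1+\eta_0)L)$. For $s\in[-\eta_0,0]$, apply Eq. (28) on $[n,n+1]$, with $O=S$ the set that realizes $M'$ at time $n+1$. Since $|S|^2/t\le Ce^{-\eta_0L}$,

$$h_{n+1}M'_{n+1}\le e^{-cM'_{n+1}}\,h_nM'_n+h_ne^{-cL}.$$

Iterate this up to the last $n$ with $M'_n\ge L^{-2}$ and use the first step. The result is

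$$\int_{-\eta_0\le s\le0}M'\,d\tau\le C\ln L.\tag{29}$$

Fix a small $\delta>0$ and consider $\eta=10^{-j}\eta_0$ for $1\le j\le C/\delta$. The intervals $[-1-10\eta,-1-2\eta]$ are disjoint for different $j$, and so are the intervals $[-8\eta,-\eta]$. For some $j$, therefore, $h$ falls by at most a factor $L^\delta$ on the first interval, and $\int M'd\tau\le\delta\ln L$ on the second. We fix this $\eta$.

*Third, old nodes carry mass.* Consider the times $s\in[-9\eta,-8\eta]$. If the nodes born before $-1-10\eta$ have mass at least $\omega/2$ at half of these times, let $O$ be the set of those nodes.

Otherwise, by Eq. (26), there is a time $s_2$ in this range at which the nodes born after $-1-10\eta$ and older than $L/\ln^2L$ have mass at least $\omega/3$. Equations (13), (24) and (25) then imply

$$h(-1-10\eta)/h(s_2)\ge L^{\kappa-o(1)}.$$

The cohort $A$ born in $[-1-3\eta,-1-2\eta]$ consequently has $\Pi(A)\ge L^{-\delta-o(1)}$ at all later times in the window.

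Apply Eq. (15) to $A$ with $y=\eta L$. The argument of $M$ is $(s+1+4\eta)L$. It is at most $\ell$ for $s\le-8\eta$, and at most $(1+\eta_0)L$ for $s\le-\eta$. Hence $I\le\delta\ln L+o(1)$. For small $\delta$ this gives $\pi(A)\ge L^{-1/2}$ on $[-3\eta/2,-\eta]$. In this case let $O$ be the set of nodes born before $-1-2\eta$.

In both cases we have an interval on which $|O|/t\le2e^{-(1+\eta/2)L}$ and $\int\pi(O)\,d\tau\ge c\sqrt L$.

*Fourth, the top nodes decay.* Let $S$ be the $\lceil e^L\rceil$ largest nodes at time $\tau_1$. Use Eq. (28) with the set $O$ on the interval just found, and with $O=\emptyset$ afterwards. At $\tau_1$ we obtain $M(L)\le L^Ce^{-c\sqrt L}$. This contradicts the definition of $\tau_1$ and proves Eq. (27).

In particular $\pi_{\max}\to0$, so the results of Sec. III D apply at all late times.

### B. Birth times of the condensate

By Eq. (27), the nodes born before $(\frac12-\epsilon)\tau$ have vanishing mass. For cohorts born after $(\frac12+\epsilon)\tau$, the choice $y=\epsilon\tau/2$ gives $I\to0$. Their mass is therefore $[1+o(1)]\Pi+o(1)$. As in the first step above, $\ln h$ changes by $O(\ln\tau)$ between $\tau$ and $2\tau$.

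Equation (22) now gives, at all times and for any $a\to\infty$,

$$\omega\,h(\tau)\ge[c_0-o(1)]\int_a^{(1/2-\epsilon)\tau}h(\tau-v)\,v^{-1-\kappa}dv.\tag{30}$$

Equation (26) gives, at most times $\tau'$,

$$\omega\,h(\tau')\le[c_0+o(1)]\int_{\tau'/\ln^2\tau'}^{(1/2+\epsilon)\tau'}h(\tau'-v')\,v'^{-1-\kappa}dv'.\tag{31}$$

Let $\Theta(\lambda)=\limsup h(\lambda\tau)/h(\tau)$ for $1<\lambda<2$. By Eq. (25), $\Theta$ is nonincreasing and at most 1. Choose $\tau'=\lambda'\tau$ satisfying Eq. (31), with $\lambda'\to\lambda$ from below. Substitute $v'=\lambda'\vartheta v$, where $\vartheta=(1+2\epsilon)/(1-2\epsilon)$.

The range of integration becomes that of Eq. (30), and on it $\tau'-v'\ge(\lambda/\vartheta^2)(\tau-v)$. Comparing the two integrals gives

$$\Theta(\lambda)\le\lambda^{-\kappa}\,\Theta(\lambda/\vartheta^2).$$

Letting $\epsilon\to0$ shows that $\Theta$ vanishes at its points of continuity, and hence everywhere:

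$$h(\lambda\tau)/h(\tau)\to0\qquad\text{for every }\lambda>1.\tag{32}$$

For fixed $\delta>0$, the mass born in $[(\frac12+3\epsilon)\tau,(1-\delta)\tau]$ is therefore negligible compared with the mass born in $[(\frac12+\epsilon)\tau,(\frac12+2\epsilon)\tau]$. So it tends to zero.

The mass born in $[(1-\delta)\tau,\tau-\tau/\ln^2\tau]$ is at most $\tau^{-\kappa+o(1)}h((1-\delta)\tau)/h(\tau)$. By Markov's inequality applied to $\ln h$, the last ratio exceeds $\tau^{\kappa/2}$ only at a fraction $O(\delta)$ of times.

Let $F(b)$ be the current mass of the nodes born before $b$. Since $\delta$ and $\epsilon$ are arbitrary, Eq. (26) gives, at most times,

$$F(b)=\begin{cases}o(1),& b\le(\frac12-\epsilon)\tau,\\ \omega+o(1),&(\frac12+\epsilon)\tau\le b\le(1-\epsilon)\tau.\end{cases}\tag{33}$$

The condensate thus has mass exactly $\omega$, and its nodes arrived at times $t^{1/2+o(1)}$.

We also need to know that $F$ rises gradually. The cohort born in $[(\frac12+\epsilon)\tau,(\frac12+2\epsilon)\tau]$ has mass at most 1, so $h((\frac12+2\epsilon)\tau)/h(\tau)\le C\tau^\kappa/\epsilon$. Outside a fraction $O(\epsilon)$ of times, $h((\frac12-\epsilon)\tau)\le\tau^{1/3}h((\frac12+2\epsilon)\tau)$. Equation (13) then bounds the mass per unit of birth time between $(\frac12\pm\epsilon)\tau$ by $C\tau^{-2/3}/\epsilon$. With Eq. (33), it follows that at most times

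$$\sup_{b\le(1-\epsilon)\tau}\big[F(b+\ln^3\tau)-F(b)\big]\to0.\tag{34}$$

### C. The two ends of a link are independent

To evaluate $J_i$ we must relate the pivot probability $w$ to the mass $\pi$. Let $U$ and $U'$ be sets of nodes, each either an interval of birth times or of size $O(t^{0.55})$. Classify the nodes by membership in $U$ and $U'$ and by fitness bins of width $\epsilon$.

Let $\alpha$ be the vector of class masses, $\beta$ the class distribution of the arriving node, and $\mu$ the joint class distribution of the two ends of a random oriented link. Let $Q$ be the Markov generator under which a link end leaves its class at rate $D\xi$ and takes a new class drawn from $\alpha$.

Given the pivot $u$, the law of the target differs from $\pi$ by $q_u$ in total variation, and $\sum_uw_uq_u\le2R/r$. Up to an $\ell^1$ error $O(\epsilon+R+\pi_{\max})$, the drifts are therefore

$$\dot\alpha=\tfrac12(\beta-\alpha)+\alpha Q,\qquad \dot\mu=\tfrac12(\beta\otimes\alpha+\alpha\otimes\beta)-\mu+\mu\,(Q\otimes1+1\otimes Q).$$

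To the same accuracy, $\Delta=\mu-\alpha\otimes\alpha$ obeys $\dot\Delta=-\Delta+\Delta(Q\otimes1+1\otimes Q)$. A Markov evolution does not increase the $\ell^1$ norm. Hence

$$\|\Delta\|_1\le C\epsilon+C\int_{\tau-\ln\tau}^\tau e^{s-\tau}R\,ds+o(1).$$

The integral vanishes at most times by Eq. (23). The probability $w(U)$ is obtained from $\mu$ by placing one end in $U$ and weighting the other by its fitness. So at most times, uniformly in $U$ and $U'$,

$$\mu(U,U')=\pi(U)\,\pi(U')+o(1),\qquad w(U)=\pi(U)+o(1).\tag{35}$$

### D. The neighbours of a hub

Put $x_i=\ln k_i$ and $x_*=\ln k_{\max}$, and consider nodes with $x_i\ge\tau/3$. We write $\simeq$, $\gtrsim$ and $\lesssim$ for relations that hold up to an error of the following kind. Its absolute integral over $[n,n+1]$ is bounded, uniformly in $i$, by a sequence whose average over $n$ vanishes. By (ii), the noise in $x_i$ is summable, and $x_i$ changes by $O(1)$ in a unit interval.

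Let $O_i$ be the set of nodes born before $x_i-\ln^2\tau$, evaluated at the start of the unit interval. Equation (7) with $S=\{i\}$ gives $\pi(O_i\setminus N_i)\simeq0$. By Eqs. (9) and (35), $J_i\gtrsim\frac r2\pi(O_i)$.

If $x_i\ge(\frac12+2\epsilon)\tau$, Eqs. (10) and (33) now give $\dot x_i\lesssim1-r\omega/2$. Apply this in each unit interval to the node that is largest at its end. Summing from the last time at which $x_*$ was below $(\frac12+3\epsilon)\tau$, or from a fixed late time if there is none, we find

$$x_*\le\theta\tau+o(\tau),\qquad\theta=\max\{\tfrac12,\ 1-r\omega/2\}<1.\tag{36}$$

In the other direction, apply Eq. (14) with $y=\ln^2\tau$ to the nodes born after $x+\ln^3\tau$, where $x\ge\tau/3$. Here $E\le\tau^C$. Apart from a set of vanishing mass, each of these nodes has mass $o(e^{-x})$. Hence

$$M(x+O(1))\le F(x+\ln^3\tau)+o(1).\tag{37}$$

This bounds $\pi(N_i)$. Together with Eqs. (34) and (36), it shows that $N_i$ and $O_i$ differ by a set of mass $\simeq0$. Moreover $J_i=\frac r2w(N_i)+O(R+\pi_i)$. Using Eq. (35) once more, we arrive at

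$$q_i\simeq F(x_i),\qquad \dot x_i\simeq1-\frac{r-1}2(\xi_i-1)-\frac r2F(x_i).\tag{38}$$

Equation (37) bounds all the $q_i$ at once, and the node that is largest at the start of a unit interval attains the bound. By Eq. (5),

$$p_2\simeq F(x_*).\tag{39}$$

## V. PHASE TRANSITION INSIDE THE CONDENSED PHASE

Put $p=\min\{\omega,1/r\}$, so that $\theta=1-rp/2$. We prove matching bounds on the average of $p_2$.

By Eq. (33), at most times $t^{1/2+\epsilon}$ nodes carry a finite mass. Since $x_*$ changes at a bounded rate, $x_*\ge\tau/2-o(\tau)$ at all times. Apply Eq. (38) in each unit interval to the node that is largest at its end. This gives

$$\frac\tau2-o(\tau)\le x_*\le\int_0^\tau\Big(1-\frac r2p_2\Big)ds+o(\tau).$$

The average of $p_2$ is therefore at most $1/r+o(1)$. Equations (33), (36) and (39) also give $p_2\lesssim\omega$. Hence

$$\int_0^\tau p_2\,ds\le p\tau+o(\tau).\tag{40}$$

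For the converse we follow a single node. At a late time at which Eq. (33) holds, the nodes born before $0.55\tau$ have mass close to $\omega$. Those with $\xi>1+\epsilon$ contribute $o(1)$, because Eq. (10) suppresses them by a factor $\tau^Ce^{-c\epsilon\tau}$. So some node $i$ has $\xi_i\le1+\epsilon$ and $x_i\ge2\tau/5$.

This node never falls below $x_i=\tau/3$. Indeed, whenever $x_i\le0.45\tau$, Eqs. (11) and (27) give $J_i=o(1)$, and by Eq. (22) its drift exceeds $1/2$. We may therefore integrate Eq. (38) for all later times. Since $F(x_i)\le F(x_*)$,

$$x_*\ge x_i\ge(1-C\epsilon)\tau-\frac r2\int_0^\tau p_2\,ds-o(\tau).\tag{41}$$

Combining Eqs. (36) and (41) gives $\int_0^\tau p_2\,ds\ge(p-C\epsilon)\tau-o(\tau)$. Combining Eqs. (40) and (41) gives $x_*\ge(\theta-C\epsilon)\tau-o(\tau)$. As $\epsilon$ is arbitrary, $\langle p_2\rangle=p$ and $x_*/\tau\to\theta$.

The two branches of $p$ meet when $r\omega=1$, that is, when $r^2-(1+r_c)r+1=0$. The root above $r_c$ is $r_*$. With Eq. (21), this proves Eqs. (2)–(4). The condensed region consists of two phases.

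### Full coverage ($r_c<r<r_*$)

Since $p_2\lesssim\omega$ and $\langle p_2\rangle=\omega$, we have $p_2\to\omega$ at most times. The largest hub is adjacent to essentially the whole condensate. Its degree exponent $1-r\omega/2$ decreases continuously from 1 to $1/2$.

### Partial coverage ($r>r_*$)

The degree exponent stays at $1/2$. On average, the largest hub is adjacent to a fraction $1/(r\omega)$ of the condensate. The mass $\omega$ of the condensate keeps increasing with $r$, while $\langle p_2\rangle=1/r$ decreases and is independent of $T$, $g$ and $m$.

Reference [8] noted, from its continuum equation, that a hub can grow as slowly as $t^{1/2}$ only if $r-r_c\ge1/\langle\xi_{NP_2}\rangle$. Here $\langle\xi_{NP_2}\rangle$ is the mean fitness at the ends of the hub's paths of length 2, which was left undetermined. Equation (35) identifies it as $r/(r-1)$, and that condition becomes $r\ge r_*$.

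## VI. TOPOLOGICAL TRANSITIONS

### A. Size of the connected component

Reference [8] measured the connected component by the number of non-isolated nodes, and reported sublinear growth for $r>r_c$. Equation (8) shows that this number is linear in $t$ for every $r$ and every $T>0$.

The largest component is itself extensive at most times. Consider the nodes born before $0.55\tau$, which have mass $\omega+o(1)$. Suppose every component contained less than $\omega/3$ of this mass. We could then split these nodes into two sets of mass at least $\omega/4$ with no link between them, contradicting Eq. (35). So one component contains a subset $U$ of them with $\pi(U)\ge\omega/3$.

The nodes of age at most 1 have mass at least $c$. By Eq. (35) they send at least $ct$ links to $U$. Their squared degrees sum to $O(t)$ by Sec. II C. By the Cauchy–Schwarz inequality, at least $c't$ of them are adjacent to $U$, for some $c'>0$.

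### B. Clustering of the largest hub

Let $i$ be the node of largest degree at the last integer value of $\tau$. Its neighbourhood agrees with $O_i$ up to negligible mass. By Eq. (35), at most times it spans $[p_2^2+o(1)]\,mt$ links.

For $r_c<r\le r_*$, the clustering coefficient of $i$ is therefore $t^{1-2\theta+o(1)}=t^{r\omega-1+o(1)}$ at most times. Its exponent reaches zero exactly at $r_*$. For $r>r_*$ the coefficient is $t^{o(1)}$ at most of the times at which $p_2$ exceeds any fixed positive number.

### C. $K$-cores and degeneracy

The degeneracy $K$ is the largest minimum degree of a subgraph. It always satisfies $K\le C\sqrt t$.

For $r<r_c$, a $K$-core needs $K$ nodes of degree at least $K$. Section III C then gives $K\le t^{\theta_0/(1+\theta_0)+o(1)}$, so the exponent is strictly below $1/2$.

For $r>r_c$, Eqs. (33) and (35) show that at most times the first $t^{1/2+\epsilon}$ nodes span $[\omega^2+o(1)]\,mt$ links. Every late time lies within $o(\tau)$ after such a time, and links are destroyed at a bounded rate. At all late times these nodes therefore span $t^{1-o(1)}$ links. A graph with $n$ nodes and $e$ links has degeneracy at least $e/n$. Hence

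$$K=t^{1/2+o(1)}\qquad\text{for every }r>r_c.\tag{42}$$

The degeneracy exponent thus equals $1/2$ as soon as the Bose–Einstein line is crossed. It has no further transition inside the condensed phase.

Nevertheless $K/\sqrt t\to0$ at most times. Take $S=O$ to be the nodes born before $\tau/2-\ln^2\tau$. Equation (7) gives $R\gtrsim c\,\pi(O)^2$, so $\pi(O)\simeq0$. Equations (34) and (37) then give $K^2/2mt\le M(\tau/2+O(1))\to0$ at most times.

## VII. DISCUSSION AND CONCLUSIONS

We have proved that paths of length 2 condense in the rewiring model of Ref. [8], at the threshold predicted there. The solution adds three things to the earlier picture.

First, it gives the order parameter exactly, $\langle p_2\rangle=\min\{\omega,1/r\}$, where only a mean-field upper bound was known. The order parameter is not monotonic in $r$, and its maximum is $1/r_*<1$.

Second, it locates the condensate. A fraction $\omega$ of the link ends lies on $t^{1/2+o(1)}$ nodes, and a fraction $\omega^2$ of the links joins two of these nodes.

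Third, it corrects the phase diagram. The boundary inside the condensed region is the curve $r+1/r=1+r_c(T)$. It appears in $p_2$, in the largest degree and in the clustering of the largest hub. It does not appear in the exponents of the degeneracy or of the connected component.

A rough estimate suggests why the simulations of Ref. [8] behaved differently. For $r-1$ of order one, the asymptotic regime needs many nodes born before $\sqrt t$ with $\xi-1$ of order $1/\ln t$. Their number is of order $\sqrt t\,(T/\ln t)^{\kappa+1}$. For the values $t=10^6$, $T=0.125$ and $\kappa=2$ used there, this is below $10^{-3}$.

Several questions remain open. For $r>r_*$ we have determined the logarithmic time average of $p_2$, and have not shown that $p_2(t)$ itself converges. The proofs do not cover $r=r_c$, $T=0$ or unbounded energies. They also do not cover the variant in which a forbidden rewiring is cancelled instead of redirected.
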